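\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A Shirshov--Witt type theorem]{A Shirshov--Witt Type Theorem for Non-Categorical Subalgebras of Braided Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be an invertible solution of the Yang--Baxter equation on a finite dimensional vector space $V$. We prove that every braided Hopf subalgebra of the tensor algebra $T(V,c)$ is a free associative algebra. This removes the categoricity hypothesis from Kharchenko's braided Shirshov--Witt theorem for Hopf subalgebras, and an example shows that invertibility of $c$ cannot be dropped. For braidings that come from a pointed or finite dimensional Hopf algebra, we prove that all left coideal subalgebras are free. Both results hold in any characteristic, and remain true when $T(V,c)$ is replaced by any connected graded braided bialgebra of the same type which is free as an algebra.
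\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{The main idea.} We work over an arbitrary field $K$. By the theorem of Shirshov \cite{Sh} and Witt \cite{Wi}, subalgebras of free Lie algebras are free. In characteristic zero, the Milnor--Moore theorem \cite{MM} turns this into a statement about the tensor algebra $T(V)$ with $V$ primitive: all its Hopf subalgebras are free associative algebras. The theorem was extended to Lie superalgebras by Shtern \cite{St} and to colour Lie superalgebras by Mikhalev \cite{Mi}.

These results concern the braided tensor algebra $T=T(V,c)$ for special solutions $c$ of the Yang--Baxter equation. For general $c$, the best result we know of is due to Kharchenko \cite[Theorem 3.1]{Kh1}. Up to left-right symmetry, it says that a left coideal subalgebra $B$ of $T$ is free provided that it is \emph{categorical} on one side, that is,
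\begin{equation}\label{eq:cat}
c(B\ot T)\subseteq T\ot B.
\end{equation}
Recently Yu and Zhou \cite[Theorem A]{YZ} proved that $T$ can be replaced by any ordinary connected graded Hopf algebra which is free as an algebra. There $c$ is the flip, so \eqref{eq:cat} is automatic.

Condition \eqref{eq:cat} asks that $B$ can be moved across every element of $T$, whereas a braided Hopf subalgebra need only satisfy $c(B\ot B)\subseteq B\ot B$. The two conditions already differ for subsolutions of finite non-degenerate set-theoretic solutions (Example \ref{ex:set}). To our knowledge, it has remained open whether the Shirshov--Witt theorem holds for all braided Hopf subalgebras.

There are two reasons for doubt. Without \eqref{eq:cat}, a connected graded braided bialgebra need not be a free module over a Hopf subalgebra (Example \ref{ex:notflat}), so the usual tool is missing. Moreover, Kharchenko's conclusion is false if both \eqref{eq:cat} and the invertibility of $c$ are dropped (Example \ref{ex:counter}). We show that the answer is nevertheless positive.

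\begin{thmA}
Let $V$ be finite dimensional and let $c$ be invertible. Every subalgebra $B$ of $T(V,c)$ which is also a subcoalgebra is a free algebra, and $T(V,c)$ is a free left and right $B$-module.
\end{thmA}

To explain the proof, suppose that $B$ is graded, and choose elements $u_j\in B^+$ that form a basis of the right ideal $B^+T$. Every $w\in B^+$ can be written uniquely as $w=\sum_j u_jt_j$, and freeness of $B$ follows once we know that all $t_j$ lie in $B$. Under \eqref{eq:cat} this can be read off from $\Delta(w)$.

In general we replace $T$ by the part of it that $B$ can be moved across. We call this subspace the \emph{normalizer} of $B$. It is large enough for two reasons: it contains the coefficients $t_j$, and it contains the left tensor factors of $\Delta(t_j)$ as they are needed. Both facts come from counting dimensions, which turns an inclusion for the inverse braiding into an inclusion for the braiding itself. The coproduct of $t_j$ can then be recovered one degree at a time, and the last step gives $t_j\in B$.\medskip

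\textbf{The results in detail.} Section \ref{sec:prelim} fixes the notation and reduces the problem to graded subalgebras.

In Section \ref{sec:criterion} we define admissible subspaces for a coideal subalgebra. Theorem \ref{thm:criterion} states that the existence of one such subspace implies freeness.

Section \ref{sec:normalizer} is the core of the paper. There we introduce the normalizer and prove, in Theorem \ref{thm:normalizer}, that it is admissible.

Section \ref{sec:YD} treats Yetter--Drinfeld modules over a pointed or finite dimensional Hopf algebra. In this case Theorem \ref{thm:YD} provides an admissible subspace for every graded left coideal subalgebra, with no assumption on how it meets the braiding.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. It includes the theorem above, as well as the theorems of Kharchenko and of Yu and Zhou. We deduce that subalgebras of free braided Lie algebras have free enveloping algebras (Corollary \ref{cor:Lie}). For unitary braidings, a subalgebra generated by a graded braided space of primitive elements is again a braided tensor algebra (Corollary \ref{cor:unitary}).

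Section \ref{sec:examples} collects examples and records the cases that we do not settle.

\section{Preliminaries}\label{sec:prelim}

In this section we set up the terminology and prove three elementary lemmas.

\begin{defn}[see \cite{Ta2}]
A \textbf{braided bialgebra} is an algebra and coalgebra $(H,m,1,\Delta,\varepsilon)$ with a solution $c:H\ot H\to H\ot H$ of the equation $c_1c_2c_1=c_2c_1c_2$, where $c_1=c\ot\id$ and $c_2=\id\ot c$. We require that
\begin{align}
c(\id\ot m)&=(m\ot\id)c_2c_1, & c(m\ot\id)&=(\id\ot m)c_1c_2,\label{eq:cm}\\
(\Delta\ot\id)c&=c_2c_1(\id\ot\Delta), & (\id\ot\Delta)c&=c_1c_2(\Delta\ot\id),\label{eq:cD}
\end{align}
and that $c$ commutes with the unit and counit as the flip does. We also require $\varepsilon$ and $\Delta$ to be algebra maps, where $H\ot H$ has the product
\begin{equation}\label{eq:prod}
(x\ot y)(x'\ot y')=(m\ot m)\bigl(x\ot c(y\ot x')\ot y'\bigr).
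\end{equation}
We say that $H$ is \textbf{connected graded} if $H=\bigoplus_{n\ge0}H_n$ is a graded algebra and coalgebra, $H_0=K$, and $c(H_i\ot H_j)\subseteq H_j\ot H_i$ for all $i,j$.
\end{defn}

From now on $H$ is a connected graded braided bialgebra. The braiding $c$ is not assumed to be invertible unless we say so. We write $H_{\le n}=\bigoplus_{i\le n}H_i$, and $B^+=B\cap\ker\varepsilon$ for a subalgebra $B$. The space of primitive elements is $P(H)$.

We denote by $\Delta_s(x)$ the component of $\Delta(x)$ in $H\ot H_s$. Thus $\Delta_0(x)=x\ot1$, and $\Delta_n(x)=1\ot x$ for $x\in H_n$. The product \eqref{eq:prod} respects the degree of the second factor, so
\begin{equation}\label{eq:leibniz}
\Delta_s(xy)=\sum_{r=0}^s\Delta_r(x)\Delta_{s-r}(y).
\end{equation}

A \textbf{left coideal subalgebra} is a subalgebra $B$ with $\Delta(B)\subseteq H\ot B$. Right coideal subalgebras are defined symmetrically. Reversing the order of all tensor factors in $m$, $\Delta$ and $c$ gives another braided bialgebra, in which left and right are exchanged. We refer to this as \emph{symmetry}.

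The \textbf{left support} of a subspace $Z\subseteq E\ot F$ is the smallest subspace $E'$ such that $Z\subseteq E'\ot F$. It is spanned by the elements $(\id\ot f)(z)$ with $z\in Z$ and $f\in F^*$. The \textbf{right support} is defined in the same way.

We call $H$ \textbf{free} if it is freely generated, as an algebra, by a graded subspace. A connected graded algebra which is free as an abstract algebra has this property \cite[Lemma 2.6]{YZ}. The basic example is the braided tensor algebra $T(V,c)$ of a vector space $V$ with a solution $c$ of the Yang--Baxter equation. Here $V$ consists of primitive elements of degree one. The braiding on $V^{\ot i}\ot V^{\ot j}$ is a product of $ij$ operators $c_k$, so it is invertible whenever $c$ is.

The first lemma is a standard property of free algebras, cf.\ \cite[Chapter 2]{Co}.

\begin{lem}\label{lem:basis}
Let $H$ be free and let $B$ be a graded subalgebra. Put
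\[
F_0=0,\qquad F_d=\sum_{1\le e\le d}B_eH\quad(d\ge1).
\]
For $d\geq1$ choose a complement $U_d$ of $B_d\cap F_{d-1}$ in $B_d$, and let $U=\bigoplus_dU_d$. Then multiplication gives bijections
\[
U\ot H\longrightarrow B^+H,\qquad \bigoplus_{e\le d}U_e\ot H\longrightarrow F_d .
\]
\end{lem}

\begin{proof}
By induction, $F_d=\sum_{e\le d}U_eH$. Put $I=B^+H$. We have $I_d=B_d+(F_{d-1})_d$ and $(IH^+)_d=(F_{d-1})_d$, so $U$ maps bijectively onto $I/IH^+$.

Let $Q$ be a graded space of free generators of $H$. The left module $K$ has the free resolution $0\to H\ot Q\to H\to K\to0$. Hence $\operatorname{Tor}_1^H(I,K)=\operatorname{Tor}_2^H(H/I,K)=0$. The kernel $Z$ of $U\ot H\to I$ therefore satisfies $Z=ZH^+$. Since $Z$ is non-negatively graded, $Z=0$.
\end{proof}

The braiding of a Hopf algebra is determined by its other structure maps \cite{Sc}. We need the following one-sided form of this fact.

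\begin{lem}\label{lem:auto}
Let $B$ be a graded left coideal subalgebra of $H$. Then $c(B\ot B)\subseteq H\ot B$. If $B$ is a subcoalgebra, then $c(B\ot B)\subseteq B\ot B$.
\end{lem}

\begin{proof}
We show by induction on $i$ that $(1\ot x)\Delta(y)\in H\ot B$ for all $x\in B_i$ and $y\in B$. Write $\Delta(x)=1\ot x+\sum x'\ot x''$, where the $x''\in B$ are homogeneous of degree less than $i$. Then
\[
(1\ot x)\Delta(y)=\Delta(xy)-\sum(x'\ot1)(1\ot x'')\Delta(y)\in H\ot B.
\]
For $y\in B_j$, the component of $(1\ot x)\Delta(y)$ in $H_j\ot H_i$ is $c(x\ot y)$. This proves the first claim. If $B$ is a subcoalgebra, symmetry also gives $c(B\ot B)\subseteq B\ot H$, and the second claim follows.
\end{proof}

For a subspace $X$ of a graded space, let $\gr X$ be the span of the leading terms, that is, the nonzero components of highest degree, of the elements of $X$. The following reduction is also used in \cite{Kh1} and \cite{YZ}.

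\begin{lem}\label{lem:gr}
Let $B$ be a subalgebra of $H$. Then $\gr B$ is a graded subalgebra, and it inherits each of the following properties from $B$:
\[
\Delta(B)\subseteq H\ot B,\quad \Delta(B)\subseteq B\ot B,\quad c(B\ot B)\subseteq B\ot B,\quad c(B\ot H)\subseteq H\ot B.
\]
Suppose that $\gr B$ is freely generated by homogeneous elements, and that $H$ has a homogeneous basis as a left $\gr B$-module. Then $B$ is a free algebra and $H$ is a free left $B$-module.
\end{lem}

\begin{proof}
Every subspace $X$ of $H$ has a basis whose leading terms form a basis of $\gr X$. Hence $\gr(X\ot Y)=\gr X\ot\gr Y$ with respect to the total degree. If a map $f$ preserves degrees and $f(X)\subseteq Y$, then $f(\gr X)\subseteq\gr Y$. Applying this to $m$, $\Delta$ and $c$ gives the first assertion.

Lift the free generators of $\gr B$ to elements $b_j\in B$. The leading terms of the monomials in the $b_j$ form a basis of $\gr B$, so these monomials form a basis of $B$. In the same way, their products with a homogeneous $\gr B$-basis of $H$ form a $K$-basis of $H$.
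\end{proof}

\section{Admissible subspaces}\label{sec:criterion}

In this section we isolate what is needed in place of \eqref{eq:cat}. Throughout, $H$ is free, $B$ is a graded left coideal subalgebra, and $U$ is as in Lemma \ref{lem:basis}.

\begin{defn}\label{def:adm}
A graded subspace $N$ of $H$ is \textbf{admissible} for $B$ if the following conditions hold.
\begin{enumerate}
\item[(a)] $c(B\ot N)\subseteq H\ot B$.
\item[(b)] $B^+\subseteq UN$.
\item[(c)] If $t\in N$ is homogeneous and $\Delta_s(t)\in H\ot B_s$ for some $s$, then $\Delta_s(t)\in N\ot B_s$.
\end{enumerate}
\end{defn}

\begin{example}\label{ex:cat}
If $c(B\ot H)\subseteq H\ot B$, then $N=H$ is admissible.
\end{example}

\begin{thm}\label{thm:criterion}
Suppose that there is an admissible subspace for $B$. Then $B$ is freely generated by $U$, and $H$ has a homogeneous basis as a left $B$-module.
\end{thm}

\begin{proof}
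Let $N$ be admissible and let $(u_j)$ be a homogeneous basis of $U$. Take a homogeneous $w\in B^+$. By (b), $w=\sum_ju_jt_j$ with homogeneous $t_j\in N$. We prove by induction on $s$ that
\begin{equation}\label{eq:claim}
\Delta_s(t_j)\in N\ot B_s\qquad\text{for all }j.
\end{equation}
For $s=0$ this is clear. For $s>0$, formula \eqref{eq:leibniz} gives
\begin{equation}\label{eq:solve}
\sum_j(u_j\ot1)\Delta_s(t_j)=\Delta_s(w)-\sum_j\sum_{r=1}^s\Delta_r(u_j)\Delta_{s-r}(t_j).
\end{equation}
Both $\Delta_s(w)$ and $\Delta_r(u_j)$ lie in $H\ot B$. By induction, $\Delta_{s-r}(t_j)\in N\ot B$ for $r\geq1$. By (a) and \eqref{eq:prod},
\[
(H\ot B)(N\ot B)\subseteq H\ot B .
\]
So the right-hand side of \eqref{eq:solve} lies in $H\ot B_s$.

Let $f\in H_s^*$ vanish on $B_s$. Applying $\id\ot f$ to \eqref{eq:solve}, we get
\[
\sum_ju_j\cdot(\id\ot f)\Delta_s(t_j)=0 .
\]
By Lemma \ref{lem:basis}, $(\id\ot f)\Delta_s(t_j)=0$ for every $j$. Thus $\Delta_s(t_j)\in H\ot B_s$, and (c) yields \eqref{eq:claim}.

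Taking $s=\deg t_j$ in \eqref{eq:claim} shows that $t_j\in B$. Together with Lemma \ref{lem:basis}, this gives
\[
B=K\oplus\bigoplus_ju_jB,\qquad H=M\oplus\bigoplus_ju_jH,
\]
where $M$ is a graded complement of $B^+H$, and left multiplication by each $u_j$ is injective. By induction on the degree, the monomials in the $u_j$ form a basis of $B$, and multiplication $B\ot M\to H$ is bijective.
\end{proof}

\section{The normalizer}\label{sec:normalizer}

In this section we construct an admissible subspace for a subalgebra that need not be categorical. We assume that $H$ is free, that $c$ is injective, and that $B$ is a graded subalgebra such that
\begin{equation}\label{eq:standing}
\dim B_n<\infty\ \text{ for all }n,\qquad c(B\ot B)\subseteq B\ot B .
\end{equation}
We keep the notation $F_d$, $U_d$ and $U$ of Lemma \ref{lem:basis}.

\begin{defn}
A finite dimensional subspace $X$ of some $H_n$ is \textbf{$B$-stable} if
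\begin{equation}\label{eq:stable}
c(B_r\ot X)=X\ot B_r\qquad\text{for all }r\geq0 .
\end{equation}
The \textbf{normalizer} $N(B)$ of $B$ is the sum of all $B$-stable subspaces.
\end{defn}

\begin{rem}\label{rem:dim}
Since $c$ is injective, the two sides of \eqref{eq:stable} have the same finite dimension. So \emph{either} inclusion in \eqref{eq:stable} implies equality. We shall use both directions.
\end{rem}

By \eqref{eq:standing}, each $B_n$ is $B$-stable. A sum of two $B$-stable subspaces of $H_n$ is $B$-stable, so every homogeneous element of $N(B)$ lies in a $B$-stable subspace. By \eqref{eq:cm}, a product of two $B$-stable subspaces is $B$-stable. Hence $N(B)$ is a graded subalgebra containing $B$.

The next result says that the normalizer is closed under left division by $B$.

\begin{prop}\label{pro:division}
For every $B$-stable subspace $X$ and every $d\ge0$,
\[
X\cap F_d\subseteq U\,N(B).
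\]
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $X\subseteq H_n$. Since $F_d\cap H_n=F_n\cap H_n$ for $d>n$, we may assume that $1\le d\le n$. Let $W$ denote any one of the spaces $B_r$.

By \eqref{eq:cm} and \eqref{eq:standing},
\begin{equation}\label{eq:F}
c(W\ot F_e)\subseteq F_e\ot H\qquad\text{for all }e .
\end{equation}
Hence
\[
c\bigl(W\ot(X\cap F_d)\bigr)\subseteq(X\ot W)\cap(F_d\ot H)=(X\cap F_d)\ot W .
\]
So $X\cap F_d$ is $B$-stable, and we may assume that $X\subseteq F_d$.

By Lemma \ref{lem:basis}, there is a surjection $p:F_d\to U_d\ot H$ with kernel $F_{d-1}$ such that $p(uh)=u\ot h$ for $u\in U_d$ and $h\in H$. Since $F_{d-1}$ is a right ideal,
\begin{equation}\label{eq:p}
p(bh)=\bar b\ot h\qquad(b\in B_d,\ h\in H),
\end{equation}
where $\bar b$ is the component of $b$ in $U_d$. Let $Y\subseteq H_{n-d}$ be the right support of $p(X)$. It is finite dimensional, and
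\begin{equation}\label{eq:X}
X\subseteq U_dY+F_{d-1}.
\end{equation}

We claim that $Y$ is $B$-stable. Using \eqref{eq:X}, \eqref{eq:F}, \eqref{eq:cm} and the inclusion $c(W\ot U_d)\subseteq B_d\ot W$, we obtain
\[
X\ot W=c(W\ot X)\subseteq(m\ot\id)\bigl(B_d\ot c(W\ot Y)\bigr)+F_{d-1}\ot H .
\]
Applying $p\ot\id$ and using \eqref{eq:p} gives
\[
p(X)\ot W\subseteq U_d\ot c(W\ot Y).
\]
Now apply all linear forms on $U_d$ to the first factor. This yields $Y\ot W\subseteq c(W\ot Y)$, and the claim follows from Remark \ref{rem:dim}.

Consequently $X'=X+B_dY$ is $B$-stable. It contains both $X$ and $U_dY$, so \eqref{eq:X} gives
\[
X\subseteq U_dY+(X'\cap F_{d-1}).
\]
The first summand lies in $U\,N(B)$ because $Y\subseteq N(B)$. The second lies there by induction.
\end{proof}

We do not claim that the normalizer is a subcoalgebra. The following weaker property is sufficient.

\begin{prop}\label{pro:legs}
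Let $X\subseteq H_n$ be $B$-stable and let $0\le s\le n$. Put
\[
Y=\{x\in X\mid\Delta_s(x)\in H\ot B_s\}.
\]
Then the left support $E\subseteq H_{n-s}$ of $\Delta_s(Y)$ is $B$-stable.
\end{prop}

\begin{proof}
The space $E$ is finite dimensional. Let $W$ be one of the $B_r$. Taking homogeneous components in \eqref{eq:cD} gives
\[
(\Delta_s\ot\id)c=c_2c_1(\id\ot\Delta_s).
\]
Let $\xi\in Y\ot W$. As $X$ is $B$-stable, $\xi=c(\eta)$ for some $\eta\in W\ot X$. Then
\[
c_2c_1(\id\ot\Delta_s)(\eta)=(\Delta_s\ot\id)(\xi)\in E\ot B_s\ot W=c_2(E\ot W\ot B_s).
\]
Since $c_2$ is injective,
\begin{equation}\label{eq:eta}
c_1(\id\ot\Delta_s)(\eta)\in E\ot W\ot B_s .
\end{equation}
The map $c_1$ is injective and does not act on the third factor. So \eqref{eq:eta} implies that $(\id\ot\Delta_s)(\eta)\in W\ot H\ot B_s$, that is, $\eta\in W\ot Y$.

We have shown that $Y\ot W\subseteq c(W\ot Y)$. By Remark \ref{rem:dim} equality holds. Therefore $\eta$ runs through all of $W\ot Y$ as $\xi$ varies, and \eqref{eq:eta} becomes
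\[
c_1\bigl(W\ot\Delta_s(Y)\bigr)\subseteq E\ot W\ot B_s .
\]
Applying all linear forms on $B_s$ to the third factor gives $c(W\ot E)\subseteq E\ot W$. We conclude by Remark \ref{rem:dim}.
\end{proof}

\begin{thm}\label{thm:normalizer}
Let $H$ be free with injective braiding, and let $B$ be a graded left coideal subalgebra satisfying \eqref{eq:standing}. Then $N(B)$ is admissible for $B$.
\end{thm}

\begin{proof}
Condition (a) of Definition \ref{def:adm} holds by \eqref{eq:stable}. Condition (b) is Proposition \ref{pro:division} with $X=B_n$ and $d=n$. For (c), choose a $B$-stable subspace $X$ containing $t$ and apply Proposition \ref{pro:legs}.
\end{proof}

\section{The Yetter--Drinfeld case}\label{sec:YD}

In this section we show that, for the most common braidings, neither condition in \eqref{eq:standing} is needed. Let $A$ be a Hopf algebra which is pointed or finite dimensional. In both cases its antipode is bijective. We recall a known result.

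\begin{thm}\label{thm:corr}
Let $I$ be a left ideal and coideal of $A$, with quotient map $\pi:A\to A/I$. Put
\begin{align*}
R&=\{a\in A\mid \pi(a_{(1)})\ot a_{(2)}=\pi(1)\ot a\},\\
R'&=\{a\in A\mid a_{(1)}\ot\pi(a_{(2)})=a\ot\pi(1)\}.
\end{align*}
Then $I=AR^+=AR'^{+}$.
\end{thm}

For pointed $A$, the equality $I=AR^+$ is part of \cite[Theorem 1.3]{Ma}. For finite dimensional $A$, it follows from \cite[Theorem 6.1]{Sk}, applied to $A^*$, and \cite[Theorem 2]{Ta1}. The second equality is the first one for $A^{\mathrm{cop}}$.

Now let $H$ be a connected graded bialgebra in the category ${}^A_A\mathcal{YD}$ of Yetter--Drinfeld modules, so that
\[
c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)} .
\]
The subalgebra $B$ below is assumed to be neither a submodule nor a subcomodule.

\begin{thm}\label{thm:YD}
If $H$ is free, then every graded left coideal subalgebra $B$ of $H$ has an admissible subspace.
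\end{thm}

\begin{proof}
For $x\in H$ and $f\in H^*$ put $a_{x,f}=x_{(-1)}f(x_{(0)})\in A$. Let $J$ be the span of the $a_{x,f}$ with $x\in B$ and $f(B)=0$. Extend a basis of $B$ to a basis $(e_\alpha)$ of $H$, with coordinate functions $e^\alpha$. Then
\[
\Delta(a_{x,f})=\sum_\alpha a_{x,e^\alpha}\ot a_{e_\alpha,f},\qquad\varepsilon(a_{x,f})=f(x).
\]
Let $x\in B$ and $f(B)=0$. If $e_\alpha\in B$, the second factor of the corresponding summand lies in $J$. Otherwise the first factor does. So $J$ is a coideal, and $I=AJ$ is a left ideal and coideal. Define the graded subspace
\[
N=\{t\in H\mid I\cdot t=0\}.
\]
We check the three conditions of Definition \ref{def:adm}.

(a) We have $(\id\ot f)c(x\ot t)=a_{x,f}\cdot t$. Hence $t\in N$ if and only if $c(B\ot t)\subseteq H\ot B$. This proves (a), and Lemma \ref{lem:auto} gives $B\subseteq N$.

Let $R$ and $R'$ be as in Theorem \ref{thm:corr}. Then $N$ is the space of elements annihilated by $R^+$, and also the space of elements annihilated by $R'^{+}$. For $b\in B$, the element $a\cdot b$ depends only on $\pi(a)$. Therefore
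\begin{align}
a_{(1)}\cdot b\ot a_{(2)}&=b\ot a\qquad(a\in R),\label{eq:R}\\
a_{(1)}\ot a_{(2)}\cdot b&=a\ot b\qquad(a\in R').\label{eq:Rprime}
\end{align}

(b) Let $w\in B^+$ and write $w=\sum_ju_jt_j$, where $(u_j)$ is a basis of $U$ and $t_j\in H$. For $a\in R^+$, formula \eqref{eq:R} gives
\[
0=a\cdot w=\sum_ju_j(a\cdot t_j).
\]
By Lemma \ref{lem:basis}, $a\cdot t_j=0$ for all $j$. So $t_j\in N$.

(c) Let $t\in N$ satisfy $\Delta_s(t)=\sum t'\ot t''$ with $t''\in B_s$. For $a\in R'^{+}$, formula \eqref{eq:Rprime} gives
\[
0=\Delta_s(a\cdot t)=\sum a\cdot t'\ot t''.
\]
Hence $\Delta_s(t)\in N\ot B_s$.
\end{proof}

\section{The main result}\label{sec:main}

In this section we put the previous results together and apply them to braided Lie algebras.

\begin{thm}\label{thm:main}
Let $H$ be a connected graded braided bialgebra which is free as an algebra. Let $B$ be a left coideal subalgebra of $H$, not necessarily graded. Assume one of the following.
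\begin{enumerate}
\item[(A)] The braiding is injective, every $B\cap H_{\le n}$ is finite dimensional, and either $B$ is a subcoalgebra or $c(B\ot B)\subseteq B\ot B$.
\item[(B)] $H$ is a graded bialgebra in ${}^A_A\mathcal{YD}$, for a pointed or finite dimensional Hopf algebra $A$.
\item[(C)] $c(B\ot H)\subseteq H\ot B$.
\end{enumerate}
Then $B$ is a free algebra and $H$ is a free left $B$-module.
\end{thm}

\begin{proof}
By Lemma \ref{lem:gr} and Theorem \ref{thm:criterion}, it suffices to find an admissible subspace for the graded left coideal subalgebra $\gr B$.

In case (A), the components of $\gr B$ are finite dimensional. Lemmas \ref{lem:gr} and \ref{lem:auto} then show that $\gr B$ satisfies \eqref{eq:standing}, and we apply Theorem \ref{thm:normalizer}. In case (B) we apply Theorem \ref{thm:YD}. In case (C) we use Lemma \ref{lem:gr} and Example \ref{ex:cat}.
\end{proof}

\begin{rem}
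The finiteness condition in (A) holds when all $H_n$ are finite dimensional. It also holds when $B$ is finitely generated, because $B$ then lies in the subalgebra generated by finitely many homogeneous elements of positive degree.

By symmetry, cases (A) and (C) have analogues for right coideal subalgebras and right modules. The theorem in the introduction is case (A) together with this analogue. Case (C) gives Kharchenko's theorem when $H=T(V,c)$, and the theorem of Yu and Zhou when $c$ is the flip.
\end{rem}

We turn to Lie algebras. For an arbitrary braiding, Ardizzoni \cite{Ar} defined braided Lie algebras $L$ and their enveloping algebras $U(L)$, and showed that the primitive elements of any braided bialgebra form a braided Lie algebra. When $c^2=\id$ and $\operatorname{char}K=0$, one also has Gurevich's generalized Lie algebras \cite{Gu}, with bracket $m(\id-c)$ on primitive elements. In either theory $P(T(V,c))$ plays the role of the free Lie algebra. By a subalgebra of it we mean a Lie algebra $L$ of the theory with an injective morphism $L\to P(T(V,c))$.

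\begin{cor}\label{cor:Lie}
Let $V$ be finite dimensional and let $c$ be invertible. For every subalgebra $L$ of $P(T(V,c))$, in either of the two senses above, $U(L)$ is a free algebra.
\end{cor}

\begin{proof}
The braided bialgebra $U(L)$ is generated by primitive elements, so it is a connected coalgebra. Moreover $P(U(L))=L$, and the morphism $L\to P(T(V,c))$ extends to a map of braided bialgebras $\varphi:U(L)\to T(V,c)$. In the first theory these statements are \cite[Corollary 5.6 and Theorem 6.7]{Ar}. In the second they follow from Kharchenko's Milnor--Moore theorem \cite{Kh2}.

By the Heyneman--Radford lemma \cite[Lemma 5.3.3]{Mo}, a coalgebra map defined on a connected coalgebra is injective if it is injective on primitive elements. So $\varphi$ is injective. Its image is a subalgebra and a subcoalgebra, and Theorem \ref{thm:main}(A) applies.
\end{proof}

For unitary braidings, the free generators can be chosen to span a braided subspace. This covers the linearization of every finite bijective set-theoretic solution, degenerate or not.

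\begin{cor}\label{cor:unitary}
Let $V$ be a finite dimensional complex Hilbert space and let $c$ be unitary. Let $L\subseteq P(T(V,c))$ be a graded subspace with $c(L\ot L)\subseteq L\ot L$, and let $B$ be the subalgebra that it generates. Then there is a graded subspace $G\subseteq L$ such that $c(G\ot G)=G\ot G$ and
\[
B\cong T(G,c|_{G\ot G})
\]
as braided bialgebras.
\end{cor}

\begin{proof}
By \eqref{eq:cm}, $c(B\ot B)\subseteq B\ot B$. Thus $B\ot B$ is a subalgebra for the product \eqref{eq:prod}. It contains $\Delta(L)$, so $B$ is a subcoalgebra. By Theorems \ref{thm:normalizer} and \ref{thm:criterion}, $B$ is freely generated by a graded subspace.

Put $D_n=L_n\cap(B^+)^2$, and let $G_n$ be the orthogonal complement of $D_n$ in $L_n$. The braiding maps $L_i\ot L_j$ unitarily onto $L_j\ot L_i$. By \eqref{eq:cm} and a dimension count, it maps $D_i\ot L_j+L_i\ot D_j$ onto $L_j\ot D_i+D_j\ot L_i$. Taking orthogonal complements, we get $c(G_i\ot G_j)=G_j\ot G_i$.

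The space $G=\bigoplus_nG_n$ is a complement of $(B^+)^2$ in $B^+$. It therefore generates $B$, and it has the same Hilbert series as a space of free generators. So the surjective map of braided bialgebras $T(G,c|_{G\ot G})\to B$ is bijective.
\end{proof}

We end this section with the dual statement. It applies, for instance, to the quantum shuffle algebra of an invertible braiding on a finite dimensional space.

\begin{cor}
Let $H$ have finite dimensional components and invertible braiding. Suppose that, as a graded coalgebra, $H$ is a tensor coalgebra. Then so is $H/I$, for every graded subspace $I$ which is both an ideal and a coideal.
\end{cor}

\begin{proof}
The graded dual of $H$ is a free connected graded braided bialgebra with invertible braiding. The annihilator of $I$ in it is a graded subalgebra and subcoalgebra. By Lemma \ref{lem:auto} and Theorems \ref{thm:normalizer} and \ref{thm:criterion}, this annihilator is freely generated by a graded subspace. Its graded dual is $H/I$.
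\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that the hypotheses of Theorem \ref{thm:main} are weaker than categoricity, and that two of them cannot be removed.

\begin{example}\label{ex:set}
Let $Y$ be the set of transpositions in the symmetric group $S_3$, and let $V$ have basis $Y\times Y$. Define
\[
c\bigl((x,x')\ot(y,y')\bigr)=(xyx,y')\ot(x,y'x'y').
\]
This is the product of the conjugation solution on $Y$ and its mirror image, so it is bijective and non-degenerate. Fix $s\in Y$ and put $a=(s,s)$. Then $c(a\ot a)=a\ot a$, but
\[
c(a\ot V)\not\subseteq V\ot a,\qquad c(V\ot a)\not\subseteq a\ot V .
\]
Thus $K[a]$ is a Hopf subalgebra of $T(V,c)$ which is categorical on neither side.
\end{example}

\begin{example}
Let $V$ be a Yetter--Drinfeld module over the free abelian group on $g$ and $h$, with a basis $x,y,z$ of degrees $g,h,1$. Let both $g$ and $h$ multiply $x$ by $q$ and $y$ by $q'$, where $q\neq q'$. Let them multiply $z$ by two different scalars.

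Put $w=x+y$ and $B=K[w]$. For $t$ in the subalgebra generated by $x$ and $y$, we have $c(w\ot t)=g\cdot t\ot w$. Hence $B$ is a left coideal subalgebra. However,
\[
c(w\ot w)=(qx+q'y)\ot w\notin B\ot B,\qquad c(w\ot z)\notin T(V,c)\ot B .
\]
So case (B) of Theorem \ref{thm:main} is not contained in cases (A) and (C).
\end{example}

\begin{example}\label{ex:notflat}
Let $\dim V=2$ and $c=-\id_{V\ot V}$. All elements of $V\ot V$ are primitive, and $H=K\oplus V$ is a quotient braided bialgebra of $T(V,c)$. For $0\ne a\in V$, the subspace $B=K\oplus Ka$ is a Hopf subalgebra of $H$. Since $\dim H=3$ and $\dim B=2$, the $B$-module $H$ is not free. So the statement about modules in Theorem \ref{thm:main}(A) depends on the freeness of $H$ as an algebra. This is in contrast with the case of ordinary connected graded Hopf algebras \cite{MM}.
\end{example}

\begin{example}[\textbf{Injectivity is necessary}]\label{ex:counter}
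Let $V$ have basis $a,t$, and define
\[
c(a\ot t)=-a\ot t,\qquad c(t\ot a)=-t\ot a,\qquad c(a\ot a)=c(t\ot t)=0 .
\]
The operators $-c_k$ are commuting idempotents, so the Yang--Baxter equation holds.

Let $u$ and $v$ be nonempty words in $a$ and $t$. In $T(V,c)$ we have $c(u\ot v)=0$ unless the letters of $uv$ alternate. If they do, then $c(u\ot v)=(-1)^{|u||v|}v'\ot u'$, where $v'u'=uv$ and $|v'|=|v|$.

The elements $a$, $at$ and $ta$ are primitive. The only nonzero values of $c$ on pairs of them are
\begin{align*}
c(a\ot ta)&=at\ot a, & c(at\ot a)&=a\ot ta,\\
c(at\ot at)&=at\ot at, & c(ta\ot ta)&=ta\ot ta .
\end{align*}
Hence they generate a subalgebra $B$ which is a subcoalgebra and satisfies $c(B\ot B)\subseteq B\ot B$.

The three generators are linearly independent modulo $(B^+)^2$, but
\[
a\cdot ta=at\cdot a .
\]
For any augmentation ideal $\mathfrak m$ of a free algebra, multiplication $(\mathfrak m/\mathfrak m^2)^{\ot2}\to\mathfrak m^2/\mathfrak m^3$ is injective. Therefore $B$ is not free.
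\end{example}

\begin{rem}
Two cases are not settled here. We do not know whether the finiteness condition in (A) can be dropped when $c$ is invertible. Nor do we know whether, for every invertible $c$ on a finite dimensional space, all left coideal subalgebras of $T(V,c)$ are free, including those with $c(B\ot B)\not\subseteq B\ot B$. Case (B) gives a positive answer to both questions for braidings realized over a pointed or finite dimensional Hopf algebra.
\end{rem}

\end{document}
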